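\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nc}{N_{\mathrm{c}}}
\newcommand{\rc}{r_{\mathrm{c}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}

\title{Quasi-localized gravity on ghost-free classical defects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that metastable four-dimensional gravity can be realized on a
smooth and linearly stable defect in infinite-volume extra
dimensions. The defect is an exact six-dimensional sigma-model
hyperstring. Its matter obeys the Dominant Energy Condition and couples
to gravity through a varying Planck mass and a cubic Galileon term. The
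energy of its perturbations is non-negative for all spins and angular
momenta, and the tensor modes mediate a $1/x$ potential up to a
crossover distance $\rc$ that can exceed the core size by an arbitrary
factor. We then allow any codimension and any local covariant action in
the core. With no energy condition assumed, the absence of ghosts is
found to require $\rc\Theta\le 3/2$, where $\Theta$ is the rate at
which the area of the shells around the core grows. A large induced
Planck mass is therefore excluded for defects surrounded by flat space,
and requires a throat like that of the hyperstring.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gravity can look four-dimensional ($4D$) even when the extra dimensions
have infinite volume. In the Dvali-Gabadadze-Porrati (DGP) model this
is due to an Einstein-Hilbert term on the brane, which dominates the
bulk term at distances below a crossover scale
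$\rc$~\cite{DGP,DG}. For codimension $\Nc\ge2$ the brane has to be
given a thickness, and Ref.~\cite{KPR} proposed to do so through a
Planck mass that depends on the transverse coordinates $y$,
\begin{equation}
\label{eq:reg}
S=\frac12\int\sqrt{|g|}\,F(y)\,R\;\ud^4x\,\ud^{\Nc}y ,
\end{equation}
with $F$ much larger in the core than outside. The profile is put in by
hand, and one would like to obtain it from the field equations of a
topological defect.

Ringeval and Rombouts examined this possibility in dilatonic Einstein
gravity~\cite{RR}. For $\Nc=2$ they found that the potential felt by
the tensor modes has no barrier unless the defect violates the Dominant
Energy Condition (DEC) or the dilaton potential is negative. For
$\Nc>2$ they noted that the curvature of the transverse spheres may
provide one. Narrow resonances were later found numerically inside
hypermonopoles~\cite{DFR,MRZ}, although the intermediate potential
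fitted in Ref.~\cite{MRZ} falls as $1/x^{3.6}$, still far from
$1/x$. Obstructions to an exactly massless localized graviton are given
in Refs.~\cite{Li,DDMT}.

A second difficulty comes from the scalar modes. Around a flat bulk,
induced gravity with $\Nc\ge2$ has a tachyonic ghost in several
regularizations~\cite{DR,HHS,ENS}. In codimension two a brane tension
can remove it, both in the cascading model~\cite{cascade} and when the
brane is replaced by a thin ring~\cite{KK,ENS}. The ring is the setting
closest to ours. Kaloper and Kiley showed that, for a nearly critical
tension, it sits in a long cylindrical throat and has a DGP
regime~\cite{KK}. Eglseer, Niedermann and Schneider obtained the
tension above which its axisymmetric modes are ghost-free, and found
that the circumference needs a separate stabilization~\cite{ENS}. These
constructions start from singular branes carrying an induced term.

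Two questions are thus left open. Does a smooth classical defect exist
that has a $4D$ Newton law over a wide range of distances and is stable
against all linear perturbations? And which restrictions survive once
neither the energy conditions nor the form of the gravitational action
in the core are assumed? We address both.

The paper proceeds as follows. In Sec.~\ref{sec:string} we supplement
Eq.~(\ref{eq:reg}) with one derivative interaction and couple it to a
sigma model. The resulting hyperstring is known by quadratures. We
bound its Newtonian potential from both sides, and write the energy of
its perturbations as a sum of squares. To our knowledge, this is the
first smooth defect of infinite transverse volume for which both a $4D$
regime and linear stability are established. It shows that the
codimension-two obstruction of Ref.~\cite{RR} does not extend to all
scalar-tensor theories with second-order equations.

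In Sec.~\ref{sec:general} the codimension and the action in the core
are arbitrary. We derive an upper bound on the $4D$ Planck mass that a
ghost-free core can hold, in terms of the geometry just outside
it. The existence of the ghost of Refs.~\cite{DR,ENS} then follows
without reference to any regularization. We conclude in
Sec.~\ref{sec:conc}, and two calculations are left to the
appendices. All our statements are classical and concern linear
perturbations of Poincar\'e invariant backgrounds.

\section{Sigma-Model Hyperstring with a Varying Planck Mass}
\label{sec:string}

Let $\Phi=(\phi,\chi)$ be a field with values in the unit two-sphere,
$\phi\in[0,\pi]$ being the polar angle. In six dimensions, with
signature $(-,+,\dots,+)$, we consider
\begin{equation}
\label{eq:action}
\begin{aligned}
S=\int\sqrt{|g|}\,\ud^6x\,\Big\{&\frac12F(\phi)R
-(e^A\partial_AF)\,\nabla_Be^B\\
&-\frac{\lambda}{2}\left[(\partial\phi)^2
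+\sin^2\!\phi\,(\partial\chi)^2\right]\Big\},
\end{aligned}
\end{equation}
where $e_A=\partial_A\phi/\sqrt{X}$ and $X=(\partial\phi)^2$. The last
line is an ordinary sigma model with $\lambda>0$ and no potential, so
its stress tensor obeys the DEC.

Up to a total derivative, the second term equals
\begin{equation}
\label{eq:galileon}
F_{,\phi\phi}X-\frac12\ln X\left(F_{,\phi}\Box\phi+F_{,\phi\phi}X\right).
\end{equation}
This is a cubic Galileon interaction, and the field equations are of
second order~\cite{KGB}. We take $F$ positive, and constant near each
pole of the sphere, with $F(0)=F_0$ and $F(\pi)=F_\infty$. The term
(\ref{eq:galileon}) then acts only in an annulus where $X$ is positive
and bounded away from zero. The logarithm may be replaced by any smooth
function outside the range of $X$ met there. Near the axis and far from
it, the theory is Einstein gravity with a sigma model.

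\subsection{Exact Background}
\label{sec:background}

Consider first a general Poincar\'e invariant configuration,
\begin{equation}
\label{eq:static}
\ud s^2=\ue^{2\psi(y)}\eta_{\mu\nu}\ud x^\mu\ud x^\nu
+g_{ab}(y)\ud y^a\ud y^b,\quad\Phi=\Phi(y).
\end{equation}
Let $\calK$ be the Gauss curvature of $g_{ab}$ and $\kappa=\nabla_ae^a$
the curvature of the level curves of $\phi$. One has
$R=2\calK-8\nabla^2\psi-20(\nabla\psi)^2$ and
$\nabla_Be^B=\kappa+4e^a\partial_a\psi$. After an integration by parts,
the terms in $\nabla F\cdot\nabla\psi$ cancel between the first two
terms of Eq.~(\ref{eq:action}), which is the reason for introducing the
second. Minus the action per unit $4D$ volume is then
\begin{equation}
\label{eq:I}
I=\int\sqrt{g}\,\ue^{4\psi}\left[\calE-\calG-6F(\nabla\psi)^2\right]\ud^2y,
\end{equation}
where $\calE$ is the energy density of the sigma model and
\begin{equation}
\calG\equiv F\calK-\kappa\,e^a\partial_aF .
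\end{equation}

Both $\calE$ and $\calG$ have simple integrals. For a map of degree
one, the Bogomol'nyi identity~\cite{BP,CG} reads
\begin{equation}
\label{eq:bogo}
\int\sqrt g\,\calE=4\pi\lambda+\frac{\lambda}{2}\int\sqrt g\,|B|^2,
\quad B\equiv\partial_1\Phi+\mathcal{J}\partial_2\Phi,
\end{equation}
in an orthonormal frame, $\mathcal{J}$ being the rotation by $\pi/2$ on
the sphere. For $\calG$, we foliate the annulus by the closed level
curves of $\phi$. On each of them the Gauss-Bonnet theorem gives
$\oint\kappa=2\pi-\int_{\rm inside}\calK$, and integrating against
$F_{,\phi}\ud\phi$ yields
\begin{equation}
\label{eq:GB}
\int\sqrt g\,\calG=2\pi(F_0-F_\infty)+F_\infty\int\sqrt g\,\calK .
\end{equation}
The right hand side does not change under localized variations of
$g_{ab}$ and $\Phi$.

Any configuration with
\begin{equation}
\label{eq:BPS}
\psi=0,\qquad B=0,\qquad\calE=\calG
\end{equation}
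is therefore a solution. The first two conditions make $I$ stationary
with respect to $g_{ab}$ and $\Phi$, and the third with respect to
$\psi$. The other components of the field equations vanish by
Poincar\'e invariance.

We now take $g_{ab}\ud y^a\ud y^b=\ud r^2+\omega^2(r)\ud\theta^2$,
$\chi=\theta$ and $\phi=\phi(r)$. With a prime for $\ud/\ud r$,
Eq.~(\ref{eq:BPS}) becomes
\begin{equation}
\label{eq:odes}
\phi'=\frac{\sin\phi}{\omega},\qquad
(F\omega')'=-\omega\calE,\qquad\calE=\lambda\phi'^2 .
\end{equation}
Regularity on the axis requires $\omega'(0)=1$, and the second equation
integrates to
\begin{equation}
\label{eq:q}
F\omega'=q\equiv F_0-\lambda(1-\cos\phi).
\end{equation}
We assume $q_\infty\equiv F_0-2\lambda\ge0$. In terms of the conformal
coordinate $u$, with $\ud u=\ud r/\omega$, the solution is
\begin{equation}
\label{eq:sol}
\tan\frac\phi2=\ue^u,\quad
q=q_\infty+\frac{2\lambda}{1+\ue^{2u}},\quad
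\frac{\ud\ln\omega}{\ud u}=\frac qF .
\end{equation}
The integration constant in $\omega$ sets the size of the defect. For
constant $F$ this is the gravitating lump of Ref.~\cite{CG}.

Near the axis $\omega\propto\ue^u(1+\ue^{2u})^{-\lambda/F_0}$, so all
fields are smooth in the coordinate $\ue^{u+i\theta}$. Since $\omega$
increases, the transverse space is complete and has infinite
volume. It tends to a flat cone with deficit angle $\delta$ given by
$1-\delta/2\pi=q_\infty/F_\infty$, or to a cylinder if $q_\infty=0$.

As $q$ decreases monotonically with $\phi$, we may regard $F$ as a
function of $q$. We require
\begin{equation}
\label{eq:gamma}
0\le\gamma\equiv\frac{\ud\ln F}{\ud\ln q}<\frac12 ,
\end{equation}
which will turn out to ensure stability. Going outward, $F$ and
$\omega'=q/F$ then do not increase, whereas $F/\omega'=F^2/q$ increases
from the value $F_0$.

We call core the disk $r<L$ outside which $F=F_\infty$, and a subscript
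$L$ denotes values at its edge. Let us define
\begin{equation}
\label{eq:defs}
w\equiv2\pi F\omega,\quad M_4^2\equiv\int_0^Lw\,\ud r,\quad
\rc\equiv\frac{M_4^2}{w_L},\quad\Theta\equiv\frac{w_L'}{w_L}.
\end{equation}
Here $M_4$ is the $4D$ Planck mass held by the core and $w_L$ plays the
role of the cubed $5D$ Planck mass outside it. Writing
$M_4^2=2\pi\int(F/\omega')\,\omega\,\ud\omega$ and using the
monotonicity of $F/\omega'$, one finds $M_4^2\ge\pi F_0\omega_L^2$ and
\begin{equation}
\label{eq:rcbounds}
\frac{\omega_L}{2\epsilon}\le\rc,\qquad\rc\Theta\le\frac12,\qquad
\epsilon\equiv\frac{F_\infty}{F_0}.
\end{equation}

Equation (\ref{eq:gamma}) allows $\epsilon$ to be arbitrarily
small. Fix $0<\gamma_0<1/2$ and a value $q_L>0$ with
$2q_\infty\le q_L\le F_0/4$. Choose a smooth $\gamma(q)\in[0,\gamma_0]$
that equals $\gamma_0$ for $2q_L\le q\le F_0/2$, and vanishes for
$q\le q_L$ and near $F_0$. Then $\epsilon\le(4q_L/F_0)^{\gamma_0}$,
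which tends to zero with $q_L$.

The core stays small in this limit. From Eq.~(\ref{eq:sol}),
$1\le\ue^{2u_L}\le2F_0/q_L\le8\epsilon^{-1/\gamma_0}$. For $u\le0$ one
has $\omega'\ge1/2$, so that $L=\int\omega\,\ud u\le(2+u_L)\omega_L$.
Together with Eq.~(\ref{eq:rcbounds}), this gives
\begin{equation}
\label{eq:hierarchy}
\frac{L}{\omega_L}\le4+\frac{\ln(1/\epsilon)}{2\gamma_0},\qquad
\frac{\rc}{L}\ge\frac{1}{\epsilon\left[8+\gamma_0^{-1}\ln(1/\epsilon)\right]}.
\end{equation}
The ratio $\rc/L$ is thus unbounded. The price is a nearly critical
deficit angle, since $1-\delta/2\pi\le\epsilon$.

\subsection{Tensor Modes and $4D$ Gravity}
\label{sec:tensor}

A transverse traceless perturbation $h_{\mu\nu}$, parametrized so as to
preserve the determinant of the metric, enters only the first term of
Eq.~(\ref{eq:action}). It obeys $\nabla^A(F\nabla_Ah_{\mu\nu})=0$. For
the modes without angular momentum, which are the only ones excited by
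an axisymmetric source, the squared mass is the operator
\begin{equation}
\calM^2=-\frac1w\frac{\ud}{\ud r}\,w\,\frac{\ud}{\ud r}
\end{equation}
on $L^2(w\,\ud r)$. Two static sources at a distance $x$ along the
brane, with a transverse profile $J$ normalized to
$\int wJ\,\ud r=1$, interact through a potential proportional to
\begin{equation}
\label{eq:newton}
V(x)=\frac{\langle J,\ue^{-x\calM}J\rangle}{4\pi x}
\equiv\frac{P(x)}{4\pi M_4^2\,x}.
\end{equation}
A massless $4D$ graviton with Planck mass $M_4$ would give $P=1$. Here
there is no normalizable zero mode, because $\int w\,\ud r$ diverges,
and $P\to0$ as $x\to\infty$. We now show that $P$ is nevertheless close
to one between $L$ and $\rc$.

Take first the profile $J_0$ equal to $1/M_4^2$ in the core and to zero
outside. Since $M_4^2\|J_0\|^2=1$, we have
$P(x)=\int\ue^{-mx}\ud\mu(m)$ for a probability measure $\mu$, and in
particular $P\le1$. For any trial function $h$, the Cauchy-Schwarz
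inequality gives
\begin{equation}
\label{eq:var}
\langle J_0,(\calM^2+p^2)^{-1}J_0\rangle\ge
\frac{\langle J_0,h\rangle^2}{\int w\,(h'^2+p^2h^2)\,\ud r}.
\end{equation}
We choose $h=1$ in the core and $h=\ue^{-(p+\Theta)(r-L)}$ outside. As
$\omega$ is concave, $w\le w_L\ue^{\Theta(r-L)}$ for $r>L$. The
exterior then contributes to the denominator at most
\begin{equation}
w_L\frac{(p+\Theta)^2+p^2}{2p+\Theta}\le w_L(p+\Theta).
\end{equation}
Hence $\int\ud\mu/(m^2+p^2)\ge\rc/(\rc p^2+p+\Theta)$. Using
$\rc\Theta\le1/2$, this can be rewritten as
\begin{equation}
\label{eq:moment}
\int\frac{m^2\,\ud\mu}{m^2+p^2}\le\frac{p+\Theta}{\rc p^2+p+\Theta}
\le\frac{1}{\rc p+1/2}.
\end{equation}
To return to position space, note that
\begin{equation}
1-\ue^{-mx}\le\frac4\pi\,mx\arctan\frac1{mx}
=\frac{4x}{\pi}\int_0^{1/x}\frac{m^2\,\ud p}{m^2+p^2}.
\end{equation}
Integrating over $\mu$ and using Eq.~(\ref{eq:moment}), we obtain
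\begin{equation}
\label{eq:window}
1-\frac4\pi\frac{x}{\rc}\ln\left(1+\frac{2\rc}{x}\right)\le P(x)\le1 .
\end{equation}
The left hand side has the form of the leading correction in the DGP
model~\cite{DGP}.

This behaviour is not due to the smearing of the sources. For point
sources on the axis, the corresponding function $P_0$ satisfies (see
Appendix~\ref{app:point})
\begin{equation}
\label{eq:point}
\left|\sqrt{P_0(x)}-\sqrt{P(x)}\right|\le
\frac{8}{\ue^2}\left(1+\ln\frac{L}{\omega_L}\right)\frac{L^2}{x^2}.
\end{equation}
The tensor modes therefore reproduce the $4D$ Newton law, with Planck
mass $M_4$, for
\begin{equation}
L\sqrt{1+\ln(L/\omega_L)}\ll x\ll\rc .
\end{equation}
By Eq.~(\ref{eq:hierarchy}), this range can be made as wide as desired.

\subsection{Energy of the Perturbations}
\label{sec:energy}

By Poincar\'e invariance, any mode with a non-zero squared mass, real
or complex, can be studied at zero three-momentum. A tachyon then grows
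exponentially and a ghost has negative energy. We thus consider the
most general perturbation that depends only on $t$ and $y$,
\begin{equation}
\label{eq:ADM}
\begin{aligned}
\ud s^2={}&-N^2\ud t^2+g_{ab}(\ud y^a+\beta^a\ud t)(\ud y^b+\beta^b\ud t)\\
&+\ue^{2\psi}(\ue^h)_{ij}(\ud x^i+A^i)(\ud x^j+A^j),
\end{aligned}
\end{equation}
together with $\delta\Phi$. Here $h_{ij}$ is traceless and the $A^i$
are one-forms on the $(t,y)$ space. No axial symmetry is assumed. The
perturbations are taken to be localized, meaning that they fall off
fast enough at large $r$ for surface terms to vanish. Energies are per
unit three-volume.

Rotations of the $x^i$ separate the tensors, vectors and scalars. The
fields $h_{ij}$ and $A^i$ drop out of the last two terms of
Eq.~(\ref{eq:action}), and their quadratic Lagrangian density is
\begin{equation}
-\frac F8\left[\partial_Ah_{ij}\,\partial^Ah_{ij}
+(\ud A^i)_{AB}(\ud A^i)^{AB}\right].
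\end{equation}
Their energy is positive because $F$ is.

In the scalar sector the quadratic Lagrangian has the form
$\calT-\calU-\int\delta N\,\mathcal{C}$. The kinetic part $\calT$ is
quadratic in the time derivatives and the shift $\beta^a$. The
potential part $\calU$ and the Hamiltonian constraint $\mathcal{C}$
involve only $\psi$, $\delta g_{ab}$ and $\delta\Phi$. The conserved
energy is $\calT+\calU$, evaluated on data that satisfy the
constraints. We treat the two parts in turn, following the splitting of
the canonical energy used for black branes~\cite{HW,PW}.

\subsubsection{Potential Energy}

When $\mathcal{C}=0$ we may give $\delta N$ any value without changing
the static part of the Lagrangian. With $N=\ue^\psi$ the metric takes
the form (\ref{eq:static}), so that $\calU$ is the second order part of
$I$. Let $Y_1$ and $Y_2$ be the first and second order parts of
$\sqrt g(\calE-\calG)$, which vanishes on the background. Then
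\begin{equation}
\label{eq:U1}
\calU=\int\left[Y_2+4\psi Y_1-6\sqrt g\,F(\nabla\psi)^2\right]\ud^2y .
\end{equation}
For a configuration of the form (\ref{eq:static}), the field equations
along the brane are proportional to $\eta_{\mu\nu}$. Their $tt$
component $\mathcal{C}$ thus vanishes together with their trace, which
is the variation of Eq.~(\ref{eq:U1}) with respect to $\psi$:
\begin{equation}
Y_1+3\,\partial_a(\sqrt g\,F\nabla^a\psi)=0 .
\end{equation}
It follows that $4\int\psi Y_1=12\int\sqrt gF(\nabla\psi)^2$. The
integral of $Y_2$ is read from Eqs.~(\ref{eq:bogo}) and (\ref{eq:GB}),
and we arrive at
\begin{equation}
\label{eq:U}
\calU=\int\sqrt g\left[\frac\lambda2|\delta B|^2+6F(\nabla\psi)^2\right]\ud^2y\ge0 .
\end{equation}

\subsubsection{Kinetic Energy}

Let $k$ be the extrinsic curvature of the five-dimensional surfaces of
constant $t$. Its components are $k_{ij}=\dot\psi\,\delta_{ij}$ and
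$k_{ab}=\delta\dot g_{ab}/2-\nabla_{(a}\beta_{b)}$. The background map
$\Phi$ is a local diffeomorphism, so a velocity $v^a$ can be defined by
$\delta\dot\Phi-\beta^a\partial_a\Phi=v^a\partial_a\Phi$. We also set
\begin{equation}
\tilde k=k+\frac{F'}{F}\,v_r\;\ud r\otimes\ud r .
\end{equation}
In orthonormal components, the calculation of
Appendix~\ref{app:kinetic} gives
\begin{equation}
\label{eq:T1}
\begin{aligned}
\calT=\frac12\int\sqrt g\,\Big\{&F\left[|\tilde k|^2-(\tr\tilde k)^2\right]\\
&+\calE\left[(1-2\gamma)v_r^2+v_\theta^2\right]\Big\}\,\ud^2y .
\end{aligned}
\end{equation}

The only negative term can be removed by a change of time slicing, as
in general relativity~\cite{HW,PW}. The transformation
$t\to t+\tau(y)$ amounts, up to a sign convention for $\tau$, to adding
$\nabla\tau$ to the shift:
\begin{equation}
\label{eq:slicing}
k_{ab}\to k_{ab}-\nabla_a\nabla_b\tau,\qquad v_a\to v_a-\nabla_a\tau .
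\end{equation}
The momentum constraint states that $\calT$ is stationary with respect
to the shift, so the term linear in $\tau$ vanishes. The added piece is
pure gauge and satisfies the constraint by itself, so the term
quadratic in $\tau$ vanishes too. Hence $\calT$ is unchanged, while
\begin{equation}
\tr\tilde k\to\tr\tilde k-\frac1F\nabla_a(F\nabla^a\tau).
\end{equation}

We choose $\tau$ to make this vanish. In the coordinate
$\ue^{u+i\theta}$ the equation for $\tau$ is a uniformly elliptic
equation on the plane, with $F$ constant outside a disk. It has a
solution that behaves at infinity as a linear function of $u$ plus
decaying harmonics. The surface terms that it generates are
$O(\omega'/\omega^2)$ and $O(\ue^{-u}/\omega^2)$, and they tend to zero
on both the cone and the cylinder. In this slicing
\begin{equation}
\label{eq:T}
\calT=\frac12\int\sqrt g\left\{F|\tilde k|^2
+\calE\left[(1-2\gamma)v_r^2+v_\theta^2\right]\right\}\ud^2y ,
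\end{equation}
which is non-negative by Eq.~(\ref{eq:gamma}).

Equations (\ref{eq:U}) and (\ref{eq:T}) show that no perturbation has
negative energy. They also show that the conserved energy bounds
$\tilde k$ and $v$ at all times, which excludes exponential growth. The
hyperstring has neither ghosts nor tachyons, whatever the angular
momentum. As for any Bogomol'nyi soliton, there remain flat directions,
such as its size.

\subsection{Ghosts and the Dominant Energy Condition}
\label{sec:dec}

The value $1/2$ in Eq.~(\ref{eq:gamma}) is the exact threshold. Take
axisymmetric data with $v=0$, $\dot\psi=0$, $k_{r\theta}=0$ and
$k_{\theta\theta}=b(r)$ of compact support. Varying Eq.~(\ref{eq:T1})
with respect to $\beta^r$ gives the constraint
$\omega'k_{rr}=(\omega b)'$, and therefore
\begin{equation}
\calT=-2\pi\int F\omega\,b\,k_{rr}\,\ud r
=\pi\int\omega^2\left(\frac{F^2}{q}\right)'b^2\,\ud r .
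\end{equation}
This can be made negative as soon as $\gamma>1/2$ somewhere.

We can also see how the argument of Ref.~\cite{RR} is avoided. In
Schr\"odinger form the tensor modes feel the potential
$V_0=(\sqrt w)''/\sqrt w$, which was shown there to be negative when
the DEC holds and the dilaton potential is non-negative. In our
solution, for $q_L\ll q\ll F_0$, the radius $\omega$ is nearly constant
and $F\propto\ue^{-2\gamma_0r/\omega}$. Thus
$V_0\simeq\gamma_0^2/\omega^2$, and there is a barrier although the
defect matter obeys the DEC.

The difference lies in the interaction (\ref{eq:galileon}). In the
Einstein frame, $w$ is the area of the light fronts leaving the
axis. It decreases across the barrier and then ceases to do so, which
by Raychaudhuri's equation means that the total Einstein frame stress
tensor violates the null energy condition. The results of
Sec.~\ref{sec:energy} show that this violation brings no linear
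instability. An energy condition is therefore not the right criterion,
and we replace it in the next section by the absence of ghosts.

\section{Ghost-Free Defects in Any Codimension}
\label{sec:general}

Consider now a Poincar\'e invariant defect of codimension
$\Nc=n+1\ge2$, with a bounded core $z<L$. In the core the action may be
any local and generally covariant functional of the metric and of other
fields. It may contain higher derivatives and non-minimal couplings,
and the background need not be isotropic there.

We only restrict a thin shell $L\le z\le L+d$. In the shell, gravity is
described by the Einstein action $M_*^{2+\Nc}R/2$, minimally coupled to
scalar and gauge fields whose Lagrangian contains only first
derivatives. A dilaton is included by passing to the Einstein
frame. The metric in the shell is that of isotropic extra dimensions,
\begin{equation}
\ud s^2=\ue^{\sigma(z)}\left(\eta_{\mu\nu}\ud x^\mu\ud x^\nu+\ud z^2\right)
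+\omega^2(z)\,\ud\Omega_n^2 .
\end{equation}
With $\Omega_n$ the area of the unit sphere and a prime for
$\ud/\ud z$, we define
\begin{equation}
w\equiv M_*^{2+\Nc}\Omega_n\ue^{3\sigma/2}\omega^n,\qquad
\Theta\equiv\frac{w'}{w}.
\end{equation}

The Planck mass of the core is defined by replacing $\eta_{\mu\nu}$
with a general metric $\bar g_{\mu\nu}(x)$ in the background and
integrating over $z<L$. Locality and covariance fix the form of the
result,
\begin{equation}
\label{eq:core}
S_{\rm core}=\int\sqrt{|\bar g|}\left[-\Lambda+\frac{M_4^2}{2}\bar R
+O(\bar R^2)\right]\ud^4x ,
\end{equation}
where the last term is at least quadratic in the curvature and its
derivatives. We assume $M_4^2>0$ and set $\rc\equiv M_4^2/w_L$. For the
hyperstring, these definitions reduce to Eq.~(\ref{eq:defs}).

As in Sec.~\ref{sec:energy}, we call the defect ghost-free if the
canonical energy is non-negative for all localized data that are
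homogeneous along the brane and satisfy the linearized
constraints.\footnote{For a finite transverse volume this criterion
would be too strong, since it would count as a ghost the conformal mode
of the massless graviton. That graviton is absent when the volume is
infinite~\cite{DDMT}.}

\subsection{An Upper Bound on the Planck Mass}

One perturbation of the core is known whatever the action. The vector
field $t\,x^\mu\partial_\mu+\frac12\eta_{\mu\nu}x^\mu x^\nu\partial_t$
generates a special conformal transformation of Minkowski space, and
changes the background by
\begin{equation}
\label{eq:conformal}
\delta\bar g_{\mu\nu}=2t\,\eta_{\mu\nu}.
\end{equation}
Being a diffeomorphism, this solves all the linearized equations in the
core, including any constraints. It is homogeneous along the brane and
describes a uniform expansion at unit rate, starting at $t=0$.

Its canonical energy in the core can be computed from
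Eq.~(\ref{eq:core}), since it lies within the family of configurations
used to obtain that action. We evaluate it at $t=0$. The terms without
derivatives do not contribute, because the perturbation vanishes at
that time. Those quadratic in the curvature do not contribute, because
the linearized curvature vanishes identically. The Einstein term gives
the familiar kinetic energy of a scale factor, $-3M_4^2$.

We now switch this perturbation off across the shell. At $t=0$ we leave
all fields at their background values, with zero shift, and give
velocities only to the metric:
\begin{equation}
\delta\dot g_{ij}=2f(z)\,g_{ij},\qquad\delta\dot g_{zz}=2\nu(z)\,g_{zz}.
\end{equation}
The function $f$ decreases smoothly from one, near $z=L$, to zero, near
$z=L+d$. The Hamiltonian and Gauss constraints hold trivially, and the
matter carries no momentum. The only non-trivial constraint is
$\delta G_{tz}=0$, which reads
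\begin{equation}
3f'=\left(\frac32\sigma'+n\frac{\omega'}{\omega}\right)\nu=\Theta\,\nu .
\end{equation}
If $\Theta_L\ne0$ and $d$ is small, it is solved by
$\nu=3f'/\Theta$. The data then coincide with Eq.~(\ref{eq:conformal})
near the inner edge of the shell and vanish near the outer edge.

The energy in the shell is purely kinetic, with density
$w[3f^2+\nu^2-(3f+\nu)^2]/2$. The total energy is thus
\begin{equation}
E=-3M_4^2-3\int_L^{L+d}w\left(f^2+\frac{3ff'}{\Theta}\right)\ud z .
\end{equation}
Letting $d\to0$, and using $\int ff'\,\ud z=-1/2$, we obtain
\begin{equation}
E\to-3M_4^2+\frac92\frac{w_L}{\Theta_L}.
\end{equation}
A ghost-free defect must therefore have $\Theta_L\ge0$ and
\begin{equation}
\label{eq:bound}
\rc\,\Theta_L\le\frac32 .
\end{equation}
No energy condition has been used, and the core enters only through
$M_4$.

Equation (\ref{eq:bound}) bounds a weighted volume by the ratio of an
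area to a mean curvature, as does the Heintze-Karcher
inequality~\cite{Ros}. Related ratios, obtained from the explicit
quadratic action, underlie the no-go theorems for Galileon wormholes
and bounces~\cite{Rubakov,Kobayashi}. The solution (\ref{eq:conformal})
is what allows us to do without that action.

\subsection{Consequences for Induced Gravity}

If the core is surrounded by flat space, then
$\Theta_L=(\Nc-1)/\omega_L$ and Eq.~(\ref{eq:bound}) becomes
\begin{equation}
\label{eq:flat}
M_4^2\le\frac{3\Nc}{2(\Nc-1)}\,M_*^{2+\Nc}\,\mathcal{V},
\end{equation}
where $\mathcal{V}$ is the volume of a Euclidean ball of radius
$\omega_L$. The core can hold at most three times the squared Planck
mass of an empty ball. In particular, no ghost-free local covariant
theory can sustain the profile of Eq.~(\ref{eq:reg}), with a large
enhancement of $F$, in a flat transverse space.

For a conical exterior in codimension two, the bound reads
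\begin{equation}
\label{eq:cone}
M_4^2\le\frac{3\pi M_*^4\,\omega_L^2}{1-\delta/2\pi}.
\end{equation}
A hierarchy $\rc\gg\omega_L$ then requires a nearly critical deficit
angle, so this feature of the hyperstring could not have been avoided.

Equation (\ref{eq:cone}) can be compared with the thin ring of fixed
circumference. According to Ref.~\cite{ENS}, its axisymmetric modes are
ghost-free when the induced squared Planck mass is below
$3\pi M_*^4\omega_L^2\,\delta/(2\pi-\delta)$. This agrees with
Eq.~(\ref{eq:cone}) as $\delta\to2\pi$, so the constant $3/2$ cannot be
lowered by considering isotropic perturbations alone. Our hyperstrings,
which are stable against all perturbations, come within a factor of
three of the bound. Indeed $\rc\Theta\ge F_0q_L/(2F_\infty^2)$, which
tends to $1/2$ when $\gamma$ is close to $1/2$ over almost all of the
range $q_L<q<F_0$.

Finally, the bound limits the weakening of gravity on the core. Suppose
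that the assumptions made on the shell hold for all $z>L$. Applying the
previous argument at each radius shows that $w$ does not decrease
there. Suppose also that the tensor modes obey a second-order equation
with positive coefficients in the core. Let $Z(p)$ be the minimum of
$\int_L^\infty w(h'^2+p^2h^2)\,\ud z$ for $h(L)=1$, so that $1/Z$ is
the propagator due to the bulk alone. It satisfies
$Z\ge2pw_L\int|hh'|\,\ud z\ge w_Lp$. Extending the minimizer by $h=1$
in the core and arguing as in Eq.~(\ref{eq:var}), the propagator of any
normalized source in the core obeys
\begin{equation}
G(p)\ge\frac{1}{M_4^2p^2+Z(p)}\ge\frac{1}{Z(p)}\,\frac{1}{1+3p/(2\Theta_L)}.
\end{equation}
The core can thus suppress the bulk propagator by a large factor only
at momenta $p\gg\Theta_L$. In a flat bulk, these momenta already
resolve the defect. Note that this does not forbid narrow resonances
such as those of Refs.~\cite{DFR,MRZ}.

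\section{Conclusion}
\label{sec:conc}

Metastable $4D$ gravity can be obtained from a classical field theory
in codimension two, with defect matter that obeys the DEC. The
hyperstring of Eq.~(\ref{eq:action}) is smooth, has infinite transverse
volume and is linearly stable, and its tensor modes follow Newton's law
over an arbitrarily wide range. In any codimension, and for any local
covariant core, the crossover scale is limited by
Eq.~(\ref{eq:bound}). The Planck mass of a ghost-free defect can be
large only if the extra dimensions around it open up slowly.

Several issues remain before the hyperstring could be used as a model
of our universe. Its tension has to be tuned close to the critical
value. We have bounded the force due to the tensor modes, as in
Ref.~\cite{RR}, but have not computed the additional force due to the
scalars and the moduli. The factor $1-2\gamma$ in Eq.~(\ref{eq:T})
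indicates that one scalar propagates faster than light in the
transverse directions, by an amount that is small for small
$\gamma_0$. We have not determined the strong coupling scale. Nor have
we studied expanding branes, for which the stable region of the ring
model is known to shrink~\cite{ENS}. For $\Nc>2$, we have given a
necessary condition but no example.

\appendix

\section{Point sources}
\label{app:point}

Let $\delta_0$ be the unit source on the axis, and define
\begin{equation}
\xi(r)=\frac{1}{M_4^2}\int_r^L\frac{\ud r_1}{w(r_1)}\int_{r_1}^Lw(r_2)\,\ud r_2
\end{equation}
for $r<L$, with $\xi=0$ outside. One has $-w\xi'\to1$ on the axis and
$\xi=\xi'=0$ at $r=L$, so that $\delta_0=J_0+\calM^2\xi$. According to
Eq.~(\ref{eq:newton}), $\sqrt P=M_4\|\ue^{-x\calM/2}J\|$. The triangle
inequality and $m^2\ue^{-mx/2}\le16/(\ue x)^2$ then give
\begin{equation}
\label{eq:triangle}
\left|\sqrt{P_0}-\sqrt P\right|\le\frac{16}{\ue^2x^2}\,M_4\|\xi\| .
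\end{equation}

Since $\omega$ is concave and $F$ does not increase, $w/r$ does not
increase. Hence $\int_r^Lw\le w(r)L^2/(2r)$ and
\begin{equation}
0\le\xi(r)\le\frac{L^2}{2M_4^2}\ln\frac Lr .
\end{equation}
Moreover, $w\le2\pi F_0r$ and $M_4^2\ge\pi F_0\omega_L^2$. The
probability density $w/M_4^2$ on $[0,L]$ is thus at most
$2r/\omega_L^2$. The average of the decreasing function $\ln^2(L/r)$ is
largest when this inequality is saturated on $[0,\omega_L]$, so that
\begin{equation}
\frac{1}{M_4^2}\int_0^Lw\ln^2\frac Lr\,\ud r\le
\ln^2\frac{L}{\omega_L}+\ln\frac{L}{\omega_L}+\frac12 .
\end{equation}
As $L\ge\omega_L$, we get
$M_4\|\xi\|\le(L^2/2)[1+\ln(L/\omega_L)]$, and Eq.~(\ref{eq:point})
follows from Eq.~(\ref{eq:triangle}).

\section{Kinetic terms}
\label{app:kinetic}

At linear order, $k$ and $v$ are invariant under time-dependent changes
of the coordinates $y^a$. We may therefore set $\delta\phi=0$ on an
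annulus containing the support of $F'$, where then $v_r=-\beta^r$ and
$F=F(r)$. Below we keep only the second order terms that contain time
derivatives or the shift.

The background map is conformal, so the sigma model contributes
$\calE(v_r^2+v_\theta^2)/2$. The usual decomposition of the Ricci
scalar and an integration by parts turn $FR/2$ into
\begin{equation}
\frac F2\left[|k|^2-(\tr k)^2\right]-F'v_r\tr k .
\end{equation}
Up to a total derivative, the Galileon term equals
\begin{equation}
F''g^{rr}+\frac12F'g^{rA}\partial_A\ln g^{rr}.
\end{equation}
The shift adds $-v_r^2$ to $g^{rr}$, while $g^{rt}=-v_r$ and
$\delta\dot g_{rr}/2=k_{rr}-v_r'$. This term thus gives
\begin{equation}
-F''v_r^2+F'\left(v_rk_{rr}-2v_rv_r'\right)\simeq
F'v_rk_{rr}+\frac{F'\omega'}{\omega}v_r^2 ,
\end{equation}
after integration by parts with the measure $\omega\,\ud r$.

The mixed terms add up to $F'v_r(k_{rr}-\tr k)$. They are absorbed by
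replacing $k$ with $\tilde k$, and no term in $v_r^2$ is produced,
because $|k|^2-(\tr k)^2$ vanishes on $\ud r\otimes\ud r$. By
Eqs.~(\ref{eq:odes}), (\ref{eq:q}) and (\ref{eq:gamma}),
\begin{equation}
\frac{F'\omega'}{\omega}=\gamma\frac{q'}{\omega}=-\gamma\calE ,
\end{equation}
and collecting all terms gives Eq.~(\ref{eq:T1}).

As a check, insert $k_{ab}=-\nabla_a\nabla_b\tau$ and
$v_a=-\nabla_a\tau$ for an arbitrary $\tau(r,\theta)$. After
integration by parts, the first line of Eq.~(\ref{eq:T1}) becomes
\begin{equation}
-\frac12\int\sqrt g\left[F\calK\,(v_r^2+v_\theta^2)
+\kappa F'(v_r^2-v_\theta^2)\right]\ud^2y ,
\end{equation}
with $\kappa=\omega'/\omega$. This cancels the second line, since
$\calE=F\calK-\kappa F'$, as required by the invariance under
Eq.~(\ref{eq:slicing}).

\begin{thebibliography}{99}

\bibitem{DGP} G.~R. Dvali, G.~Gabadadze and M.~Porrati,
Phys. Lett. B \textbf{485}, 208 (2000), hep-th/0005016.

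\bibitem{DG} G.~R. Dvali and G.~Gabadadze,
Phys. Rev. D \textbf{63}, 065007 (2001), hep-th/0008054.

\bibitem{KPR} M.~Kolanovic, M.~Porrati and J.-W. Rombouts,
Phys. Rev. D \textbf{68}, 064018 (2003), hep-th/0304148.

\bibitem{RR} C.~Ringeval and J.-W. Rombouts,
Phys. Rev. D \textbf{71}, 044001 (2005), hep-th/0411282.

\bibitem{DFR} A.~De Felice and C.~Ringeval,
\emph{Massive gravitons trapped inside a hypermonopole}, arXiv:0809.0464.

\bibitem{MRZ} S.~Murray, C.~Ringeval and S.~Zonetti,
\emph{Graviton confinement inside hypermonopoles of any dimension},
arXiv:1002.5021.

\bibitem{Li} S.~Y. Li, \emph{No-go theorems on localization of gravity
around higher codimensional branes in noncompact extra dimensions},
arXiv:2012.06409.

\bibitem{DDMT} G.~B. De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello,
\emph{Harmonic functions and gravity localization}, arXiv:2306.05456.

\bibitem{DR} S.~L. Dubovsky and V.~A. Rubakov,
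Phys. Rev. D \textbf{67}, 104014 (2003), hep-th/0212222.

\bibitem{HHS} S.~F. Hassan, S.~Hofmann and M.~von Strauss,
\emph{Brane induced gravity, its ghost and the cosmological constant
problem}, arXiv:1007.1263.

\bibitem{ENS} L.~Eglseer, F.~Niedermann and R.~Schneider,
Phys. Rev. D \textbf{92}, 084029 (2015), arXiv:1506.02666.

\bibitem{cascade} C.~de Rham, G.~Dvali, S.~Hofmann, J.~Khoury,
O.~Pujol\`as, M.~Redi and A.~J. Tolley,
Phys. Rev. Lett. \textbf{100}, 251603 (2008), arXiv:0711.2072.

\bibitem{KK} N.~Kaloper and D.~Kiley,
JHEP \textbf{05}, 045 (2007), hep-th/0703190.

\bibitem{KGB} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman,
JCAP \textbf{10}, 026 (2010), arXiv:1008.0048.

\bibitem{BP} A.~A. Belavin and A.~M. Polyakov,
JETP Lett. \textbf{22}, 245 (1975).

\bibitem{CG} A.~Comtet and G.~W. Gibbons,
Nucl. Phys. B \textbf{299}, 719 (1988).

\bibitem{HW} S.~Hollands and R.~M. Wald,
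Commun. Math. Phys. \textbf{321}, 629 (2013), arXiv:1201.0463.

\bibitem{PW} K.~Prabhu and R.~M. Wald,
Commun. Math. Phys. \textbf{340}, 253 (2015).

\bibitem{Ros} A.~Ros, Rev. Mat. Iberoamericana \textbf{3}, 447 (1987).

\bibitem{Rubakov} V.~A. Rubakov,
Theor. Math. Phys. \textbf{187}, 743 (2016), arXiv:1509.08808.

\bibitem{Kobayashi} T.~Kobayashi,
Phys. Rev. D \textbf{94}, 043511 (2016), arXiv:1606.05831.

\end{thebibliography}

\end{document}
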